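\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\titleformat*{\section}{\large\bfseries}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{Prune and regraft down-up chains on cladograms:\\ entropy factorization and optimal mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markov chains that move one customer or one leaf at a time, such as the ordered Chinese Restaurant Process up-down chains and Aldous's chain on cladograms, evolve on the time scale $n^2$ and are by now well understood. The chains used in phylogenetic inference move a whole subtree at a time, and the order of their mixing time has remained unknown even for the uniform distribution. In this paper we determine it. We show that the rooted and unrooted subtree prune and regraft chains and the tree bisection and reconnection chain have relaxation time of order $n$ and mixing time of order $n\log n$. The upper bounds come from a factorization of entropy over prune and regraft moves, with a constant that does not depend on $n$. We prove this inequality by encoding a uniform cladogram with independent points in a triangle.
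\end{abstract}

\section{Introduction}

Chains whose steps insert and remove a small piece of a combinatorial structure have been studied intensively as discrete models of infinite-dimensional diffusions \cite{BO09,FRL25,Petrov09,RLR20,RLR21}. The ordered Chinese Restaurant Process up-down chains of Rivera-Lopez and Rizzolo \cite{RLR20,RLR21} are closely tied to Aldous's chain on cladograms, in which the same seating rules govern the sizes of the subtrees along a path \cite{FPRW20}. Recall that a \emph{cladogram} is a tree with labeled leaves and unlabeled internal vertices of degree three. We denote by $\TT_n$ the set of cladograms with leaves $0,1,\dots,n$ and by $\pi$ the uniform distribution on $\TT_n$. There are $(2n-3)!!$ such trees, each with $2n-1$ edges. Aldous's chain removes a uniform leaf and reattaches it to a uniform edge. Its relaxation time is of order $n^2$ \cite{Aldous00,Schweinsberg02}, and F\'eray and Teyssier \cite{FT26} recently showed that the same is true of its mixing time. Its limits on this time scale are constructed in \cite{FPRW23,LMW20}.

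As explained in the introduction of \cite{FPRW23}, Aldous's chain was singled out as a tractable relative of the chains used for Markov chain Monte Carlo in phylogenetics. Those chains relocate entire subtrees \cite{Lakner08,WM15}, and they are the subject of this paper.

A \emph{clade} of $T\in\TT_n$ is a set $S$ of at most $n-1$ leaves that is separated from the other leaves by a single edge, called its \emph{stem}. We write $\cS(T)$ for the set of the $3n-3$ clades of $T$, and $\cS_0(T)$ for the set of the $2n-2$ clades that do not contain $0$. To \emph{prune} $S$ is to detach its stem at the end away from $S$ and suppress the resulting vertex of degree two. The \emph{remainder} is a cladogram with $k=n+1-|S|$ leaves and $2k-3$ edges. To \emph{regraft} $S$ is to subdivide an edge of the remainder and attach the stem to the new vertex. We consider four down-up chains, the first three of which are subtree prune and regraft (SPR) chains.
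\begin{itemize}
\item The \emph{rooted SPR chain} prunes a uniform element of $\cS_0(T)$ and regrafts it to a uniform edge of the remainder.
\item The \emph{unrooted SPR chain} does the same with a uniform element of $\cS(T)$.
\item The \emph{SPR walk} chooses uniformly among the $(n-1)(4n-5)$ pairs consisting of a clade and an edge of its remainder, and regrafts the clade to that edge.
\item The \emph{tree bisection and reconnection (TBR) chain} deletes a uniform edge, suppresses vertices of degree two, and joins the midpoints of uniform edges of the two components. A component that is a single leaf is joined at that leaf.
\end{itemize}
Each of these is reversible with respect to $\pi$. As usual, $\trel$ is the inverse of the spectral gap, and $\tmix$ is the first time at which the total variation distance to $\pi$ is at most $1/4$ for every initial tree. Our main result is the following.

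\begin{theorem}\label{thm main}
There are absolute constants $0<c<C<\infty$ such that, for $n\ge4$, each of the four chains above satisfies
$$
cn\le\trel\le Cn\qquad\text{and}\qquad cn\log n\le\tmix\le Cn\log n .
$$
\end{theorem}

Spade, Herbei and Kubatko \cite{SHK14} proved that $\trel=O(n^{5/2})$ for a rooted SPR chain. Since all four chains move a single leaf with probability bounded away from zero, Schweinsberg's theorem \cite{Schweinsberg02} gives $\trel=O(n^2)$, and hence $\tmix=O(n^3\log n)$. We know of no earlier bound of order $o(n^2)$ for either quantity. A continuum analogue of the SPR walk was constructed by Evans and Winter \cite{EW06}. Mixing in order $n\log n$ steps is known for the walk of Diaconis and Holmes \cite{DH02}, which acts on an encoding of trees by matchings and not through tree rearrangements, and for the down-up walk on spanning trees \cite{CGM21}, where the proof uses the matroid structure.

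We consider only the uniform distribution and its conditionings on prescribed clades (Corollary \ref{cor constrained}). Some restriction is necessary, because Mossel and Vigoda \cite{MV06} exhibited posterior distributions for which such chains mix exponentially slowly in the amount of data. We do not prove that a cutoff occurs, and we have not tried to optimize constants.

The upper bounds come from an inequality that compares the entropy of a function with the entropy lost in single prune and regraft moves.

\begin{defn}
For $S\in\cS(T)$, let $[T]_S$ be the set of cladograms obtained by pruning and regrafting $S$. For $f\colon\TT_n\to[0,\infty)$, let $f_S(T)$ be the average of $f$ over $[T]_S$. With $\Phi(x,y)=x\log(x/y)-x+y$ and $\Phi(0,y)=y$, we set
$$
\cD(f)=\sum_{T\in\TT_n}\pi(T)\sum_{S\in\cS_0(T)}\Phi\big(f(T),f_S(T)\big).
$$
\end{defn}

For a fixed $S$, the sets $[T]_S$ partition the cladograms that have $S$ as a clade. We write $\Ent f=\pi(f\log f)-\pi(f)\log\pi(f)$.

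\begin{theorem}\label{thm factorization}
For $n\ge2$ and $f\colon\TT_n\to[0,\infty)$, we have
$$
\Ent f\le 2000\,\cD(f).
$$
\end{theorem}

Thus, as far as entropy is concerned, the positions of the $2n-2$ clades behave like independent coordinates. To prove this, we use Aldous's line-breaking construction \cite{Aldous91,Aldous93}, in which an interval is cut into segments and each segment is attached to a point on its left. Given the cut points, the attachment points are independent, and resampling one of them is an SPR move. The main difficulty lies in the cut points. Moving a cut point takes several SPR moves, and $\Phi$ does not satisfy a triangle inequality, even up to a constant. We overcome this by showing that, under an arbitrary distribution on trees, the rate at which cut points occur at location $t$ is at most $2/t$ times the rate under $\pi$. The factor $1/t$ is then cancelled by the density $2t$ of a cut point.

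The lower bounds hold much more generally. A \emph{cherry} is a pair of leaves with a common neighbor.

\begin{theorem}\label{thm lower}
There is an absolute constant $c>0$ with the following property. If $n\ge4$ and $P$ is a transition kernel on $\TT_n$ that is reversible with respect to $\pi$ and destroys at most three cherries in each step, then $\trel\ge n/12$ and $\tmix\ge cn\log n$.
\end{theorem}

The remaining sections are arranged as follows. Section \ref{sec entropy} collects the entropy inequalities that we need. In Section \ref{sec line}, we describe the line-breaking construction and treat the attachment points. In Section \ref{sec cut}, we treat the cut points, which establishes Theorem \ref{thm factorization} for functions that ignore the labels. The labels are handled in Section \ref{sec labels}. Section \ref{sec cherries} shows that many cherries persist for order $n\log n$ steps. Theorems \ref{thm main}, \ref{thm factorization} and \ref{thm lower} are proved in Section \ref{sec proofs}.

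We use the following conventions. We write $[n]=\{1,\dots,n\}$. The leaf $0$ is regarded as the root, which gives meaning to descendants and siblings. For a permutation $\sigma$ of $[n]$, the tree $\sigma T$ is obtained from $T$ by renaming each leaf $i\in[n]$ as $\sigma(i)$. A function of a tree, or of a tree with a marked edge, is \emph{symmetric} if it is invariant under these relabelings. For a positive random variable $X$, we write $\Ent X=\E\,\Phi(X,\E X)$. Finally, we set
$$
H(x,y)=(\sqrt x-\sqrt y)^2 .
$$

\section{Entropy Inequalities}\label{sec entropy}

We begin with some standard facts; see \cite[Chapter 4]{BLM13}. The functions $\Phi$ and $H$ are jointly convex, and $H\le\Phi$. Let $X$ and $Y$ be bounded away from zero and infinity, and let $\mathcal G$ be a $\sigma$-field for which $Y$ is measurable. Then
\begin{equation}\label{eq chain}
\Ent X-\Ent\E[X\mid\mathcal G]=\E\,\Phi\big(X,\E[X\mid\mathcal G]\big)\le\E\,\Phi(X,Y).
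\end{equation}
If $X,Y_1,\dots,Y_m$ are such functions of independent variables $\xi_1,\dots,\xi_m$, and $Y_i$ does not depend on $\xi_i$, then the tensorization of entropy and \eqref{eq chain} give
\begin{equation}\label{eq tensor}
\Ent X\le\sum_{i=1}^m\E\,\Phi(X,Y_i).
\end{equation}

The next result is our substitute for a triangle inequality.

\begin{prop}\label{prop triangle}
If $x,y,z>0$, $M\ge1$ and $x\le Mz$, then
$$
\Phi(x,z)\le2\Phi(x,y)+8M\,H(y,z).
$$
\end{prop}

\begin{proof}
By homogeneity, we may take $z=1$. Let $v=\sqrt y-1$. Since $\log y\le2v$, we have
$$
\Phi(x,1)-\Phi(x,y)=x\log y-y+1\le2(x-1)v\le\frac{(x-1)^2}{4M}+4Mv^2 .
$$
The function $\Phi(\cdot,1)$ and its derivative vanish at $1$, and its second derivative is at least $1/M$ on $(0,M]$. Therefore $(x-1)^2\le2M\Phi(x,1)$, and the claim follows by rearranging.
\end{proof}

We will also use the Shearer inequality for permutations of Caputo and Salez \cite{CS24}. For completeness, we include a proof, which follows their method. Here, permutations of $[n]$ carry the uniform distribution. For $B\subset[n]$, let $E_Bg(\sigma)$ be the average of $g(\sigma\rho)$ over the permutations $\rho$ that fix every point outside $B$.

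\begin{prop}\label{prop shearer}
Let $n\ge2$, and let $(\theta_B)_{B\subset[n]}$ be nonnegative weights such that $\sum_{B\ni i,j}\theta_B\ge\kappa$ for all $i\ne j$. Then every nonnegative function $g$ on the permutations of $[n]$ satisfies
$$
\kappa\Ent g\le\sum_B\theta_B\,\E\,\Phi(g,E_Bg).
$$
\end{prop}

\begin{proof}
Let $\bar\theta=\sum_B\theta_B$ and fix $\gamma>\bar\theta-\kappa$. By \eqref{eq chain} and homogeneity, it suffices to show that
$$
J(g)=\sum_B\theta_B\Ent(E_Bg)-\gamma\Ent g
$$
is nonpositive on the compact set $\{g\ge0:\E g=1\}$. Let $g$ be a maximizer.

Suppose that $g$ has a zero. Then $g(\sigma)=0<g(\sigma\tau)$ for some $\sigma$ and some transposition $\tau=(i\,j)$. Any $B$ with $E_Bg(\sigma)=0$ omits $i$ or $j$, so these sets have total weight at most $\bar\theta-\kappa$. Transferring an amount $\varepsilon$ from $g(\sigma\tau)$ to $g(\sigma)$ therefore increases $J$ by at least
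$$
\frac{\gamma-\bar\theta+\kappa}{n!}\,\varepsilon\log(1/\varepsilon)-O(\varepsilon),
$$
which is positive for small $\varepsilon$. This contradiction shows that $g>0$.

The Lagrange condition now says that $\gamma\log g-\sum_B\theta_B\log E_Bg$ is constant. Let $\ell\ge0$ be the maximum of $\log g(\sigma\tau)-\log g(\sigma)$ over permutations $\sigma$ and transpositions $\tau$. Writing $\sigma\tau\rho=\sigma\rho\,(\rho^{-1}\tau\rho)$, we see that $E_Bg(\sigma\tau)\le e^{\ell}E_Bg(\sigma)$ for every $B$. Moreover, $E_Bg(\sigma\tau)=E_Bg(\sigma)$ when $B$ contains both points moved by $\tau$. Hence $\gamma\ell\le(\bar\theta-\kappa)\ell$. This forces $\ell=0$, so $g\equiv1$ and $J(g)=0$.
\end{proof}

\section{The Line-Breaking Construction}\label{sec line}

In this section, we recall a finite version of Aldous's construction \cite{Aldous91,Aldous93}. The interpretation of its points as prune and regraft moves also underlies the root growth with re-grafting process of Evans, Pitman and Winter \cite{EPW06}.

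Let $\Delta=\{(t,x):0<x<t<1\}$. Consider a set $\omega=\{(t_r,x_r):1\le r<m\}\subset\Delta$ whose $2m-2$ coordinates are distinct, indexed so that $t_1<\dots<t_{m-1}$, and put $t_m=1$. We call the $t_r$ with $r<m$ \emph{cut points} and the $x_r$ \emph{attachment points}. Starting from the segment $[0,t_1]$, glue the left end of the segment $(t_r,t_{r+1}]$ to the point $x_r$, for $r=1,\dots,m-1$. Give the label $0$ to the point $0$ and the label $r$ to the point $t_r$. Forgetting lengths, we obtain a cladogram $T(\omega)\in\TT_m$. Its edges are the $2m-1$ intervals into which the coordinates of $\omega$ divide $[0,1]$. Note that the descendants of a point always lie to its right.

\begin{prop}\label{prop encoding}
If $\omega$ consists of $m-1$ independent uniform points of $\Delta$, then $T(\omega)$ is uniform on $\TT_m$. It is independent of the increasing rearrangement of the coordinates of $\omega$, which is distributed as the order statistics of $2m-2$ independent uniform variables on $(0,1)$.
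\end{prop}

\begin{proof}
A uniform point of $\Delta$ consists of the maximum and the minimum of two independent uniform variables. Hence $\omega$ is given by $2m-2$ uniform order statistics together with an independent uniform pairing of their ranks, and $T(\omega)$ depends only on the pairing. Conversely, the tree determines the pairing, because the $r$th segment is the path that joins the leaf $r$ to the subtree spanned by the leaves $0,\dots,r-1$. There are $(2m-3)!!$ pairings, so this correspondence is a bijection onto $\TT_m$.
\end{proof}

The following estimate says that, once the labels are forgotten, no edge is likely to lie near the right end of the interval. Let
$$
L(u)=\log\frac2{1-u}.
$$

\begin{prop}\label{prop late}
Let $\omega$ be as in Proposition \ref{prop encoding}, let $T=T(\omega)$, and let $\psi(T,e)\ge0$ be a symmetric function of a tree with a marked edge.
\begin{enumerate}[label=(\roman*)]
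\item If $u$ is uniform on $(0,1)$ and independent of $\omega$, and $e(u)$ is the edge containing it, then
$$\E\big[L(u)\psi(T,e(u))\big]\le4\,\E\,\psi(T,e(u)).$$
\item If $u_e$ denotes the left endpoint of the edge $e$, then
$$\E\sum_eL(u_e)\psi(T,e)\le4\,\E\sum_e\psi(T,e).$$
\end{enumerate}
\end{prop}

\begin{proof}
There are $M=2m-1$ uniform variables involved in (i), and $M=2m-2$ in (ii). Their relative order is independent of their order statistics. It determines $T$ and, in (i), the edge $e(u)$, which is uniform given $T$.

Let $k$ be the number of edges that are equal to the marked edge $e$ or lie to its right. The point at which $L$ is evaluated is the $k$th largest of the $M$ variables, or $0$ if $k=M+1$. The conditional mean of $L$ given the relative order is therefore
$$
\log2+\sum_{j=k}^M\frac1j\le1+2\log2+\log\frac mk .
$$
Let $r$ be the smallest label of a leaf descending from $e$. Then $e$ lies on the $r$th segment, so $k\ge m+1-r$. Since $T$ is uniform and $\psi$ is symmetric, we may average the resulting bound over all relabelings of $T$. Under a uniform relabeling, $r$ is at most the label of one fixed descendant of $e$, which is uniform on $[m]$. The average of $\log(m/(m+1-r))$ is thus at most $m^{-1}\log(m^m/m!)\le1$. It remains to note that $2+2\log2\le4$.
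\end{proof}

For the rest of this section and throughout the next, we fix $n\ge2$ and a symmetric function $f\colon\TT_n\to(0,\infty)$ with $\pi(f)=1$. We let $\omega$ consist of $n-1$ independent uniform points of $\Delta$, we abbreviate $f(T(\omega))$ to $f(\omega)$, and we denote by $\cZ$ the $\sigma$-field generated by the cut points.

Let $S_r$ be the set of leaves descending from the segment $(t_r,t_{r+1}]$. Then $S_1,\dots,S_{n-1}$ are distinct elements of $\cS_0(T(\omega))$, and the stem of $S_r$ has left endpoint $t_r$. In particular, Proposition \ref{prop encoding} gives
\begin{equation}\label{eq segments}
\E\sum_{r=1}^{n-1}\Phi\big(f(\omega),f_{S_r}(\omega)\big)\le\cD(f).
\end{equation}

\begin{prop}\label{prop attach}
We have $\Ent f\le\Ent\E[f(\omega)\mid\cZ]+\cD(f)$.
\end{prop}

\begin{proof}
Given $\cZ$, the attachment points are independent. Changing $x_r$ prunes and regrafts $S_r$, so $f_{S_r}(\omega)$ does not depend on $x_r$. Applying \eqref{eq tensor} conditionally on $\cZ$, and then \eqref{eq chain} and \eqref{eq segments}, proves the claim.
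\end{proof}

We now describe the effect of adding a point. Let $\eta$ consist of $n-2$ points of $\Delta$, so that $T(\eta)\in\TT_{n-1}$. For $t\in(0,1)$, let $U(\eta,t)\in\TT_n$ be obtained by attaching a new leaf $n$ to the edge of $T(\eta)$ that contains $t$. Let $S$ be the sibling clade of the new leaf, which consists of the leaves descending from $t$. Define
$$
a(\eta,t)=f_S\big(U(\eta,t)\big)\qquad\text{and}\qquad b(\eta)=f_{\{n\}}\big(U(\eta,t)\big).
$$
The second quantity does not depend on $t$, since pruning the new leaf leaves $T(\eta)$.

Write $\eta+(t,x)$ for $\eta\cup\{(t,x)\}$. Adding the point $(t,x)$ creates a leaf at $t$ and moves the descendants of $t$ to $x$. Up to relabeling, $T(\eta+(t,x))$ is therefore obtained from $U(\eta,t)$ by pruning and regrafting $S$. Since $f$ is symmetric, it follows that
\begin{equation}\label{eq same block}
f_{S_r}(\omega)=a\big(\omega\setminus\{(t_r,x_r)\},t_r\big),\qquad1\le r<n .
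\end{equation}
The cost of passing from $a(\eta,t)$ to $b(\eta)$ is measured by
$$
\Theta(\eta,t)=\Phi\big(f(U(\eta,t)),a(\eta,t)\big)+\Phi\big(f(U(\eta,t)),b(\eta)\big).
$$

\begin{prop}\label{prop costs}
Let $\eta$ consist of $n-2$ independent uniform points of $\Delta$, and let $\xi=(u,y)$ be a further independent uniform point of $\Delta$. Then
\begin{enumerate}[label=(\roman*)]
\item $(n-1)\,\E\int_0^1\Theta(\eta,t)\,dt\le2\cD(f)$,
\item $(n-1)\,\E\int_0^1L(t)\Theta(\eta,t)\,dt\le8\cD(f)$,
\item $(n-1)\,\E\,\Phi\big(f(\eta+\xi),a(\eta,u)\big)\le\cD(f)$, and
\item $(n-1)\,\E\big[L(u)\,\Phi\big(f(\eta+\xi),a(\eta,u)\big)\big]\le4\cD(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
A uniform point of $(0,1)$ lies in a uniform edge of the uniform tree $T(\eta)$. Each element of $\TT_n$ arises in exactly one way by attaching the leaf $n$ to an edge of an element of $\TT_{n-1}$, so $U(\eta,t)$ is uniform on $\TT_n$ when $t$ is uniform. Let $s(i)$ denote the sibling clade of the leaf $i$. By the symmetry of $f$,
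$$
n\,\E\int_0^1\Theta(\eta,t)\,dt=\sum_T\pi(T)\sum_{i=1}^n\Big[\Phi\big(f(T),f_{s(i)}(T)\big)+\Phi\big(f(T),f_{\{i\}}(T)\big)\Big].
$$
Both $i\mapsto s(i)$ and $i\mapsto\{i\}$ are injections into $\cS_0(T)$, which gives (i). Since $\Theta(\eta,t)$ is a symmetric function of $T(\eta)$ with the edge containing $t$ marked, (ii) follows from (i) and Proposition \ref{prop late}(i).

The set $\eta+\xi$ is distributed as $\omega$, with $\xi$ a uniformly chosen element of it. By \eqref{eq same block}, statement (iii) is exactly \eqref{eq segments}. In the same way, the left side of (iv) equals
$$
\E\sum_{r=1}^{n-1}L(t_r)\,\Phi\big(f(\omega),f_{S_r}(\omega)\big).
$$
To bound this, we apply Proposition \ref{prop late}(ii), taking $\psi(T,e)=\Phi(f(T),f_S(T))$ when $e$ is the stem of $S\in\cS_0(T)$, and $\psi(T,e)=0$ when $e$ is the root edge.
\end{proof}

\section{The Entropy of the Cut Points}\label{sec cut}

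In this section, we bound $\Ent\E[f(\omega)\mid\cZ]$ by revealing the cut points from left to right. Martingales of this kind were used by Wu \cite{Wu00} to prove entropy inequalities for Poisson processes. We refer to \cite{Bremaud81} for stochastic intensities.

Let $N_t$ be the number of cut points in $(0,t]$, let $m_t=n-1-N_t$, and let $(\cZ_t)$ be the filtration generated by $N$. The cut points are the order statistics of independent variables with density $2t$, so $N$ has intensity
$$
\lambda_t=\frac{2t\,m_{t-}}{1-t^2}.
$$
Given $\cZ_t$, the attachment points belonging to the first $N_t$ cut points are independent and uniform on their ranges. The other $m_t$ points of $\omega$, which we call the \emph{future points}, are independent of these and form an independent uniform sample from $\{(u,y)\in\Delta:u>t\}$.

Consider the martingale $\bar F_t=\E[f(\omega)\mid\cZ_t]$. On the event $\{m_t\ge1\}$, let $\xi_t$ be a uniformly chosen future point, let $\eta_t=\omega\setminus\{\xi_t\}$, and let $\zeta_t=(t,x)$, where $x$ is uniform on $(0,t)$ and independent of everything else. Define
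$$
F_t=\E\big[f(\eta_t+\zeta_t)\mid\cZ_t\big]\qquad\text{and}\qquad G_t=\E\big[a(\eta_t,t)\mid\cZ_t\big].
$$
These are explicit functions of $t$ and the earlier cut points, and we use their left-continuous versions. By the description above, $F_t$ is the value to which $\bar F$ jumps if a cut point occurs at $t$. Thus
$$
d\bar F_t=(F_t-\bar F_{t-})(dN_t-\lambda_t\,dt).
$$
Since $f$ is bounded away from zero and infinity and $\E\int_0^1\lambda_t\,dt=n-1$, we may apply the change of variables formula to $\bar F\log\bar F$ and take expectations. This gives
\begin{equation}\label{eq martingale}
\Ent\E[f(\omega)\mid\cZ]=\E\int_0^1\lambda_t\,\Phi(F_t,\bar F_t)\,dt .
\end{equation}

The jumps of $\bar F$ admit a bound that does not involve $f$ or $n$. It holds because $f$ cannot see the lengths of the edges.

\begin{prop}\label{prop hazard}
Almost surely, $F_t\le(2/t)\bar F_t$ for almost every $t$ with $m_t\ge1$.
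\end{prop}

\begin{proof}
Let $\PP^f$ be the probability measure with density $f(\omega)$ with respect to $\PP$. Its density on $\cZ_t$ is $\bar F_t$, so the $(\cZ_t)$-intensity of $N$ under $\PP^f$ is $\lambda_tF_t/\bar F_{t-}$.

We bound this intensity in a second way. By Proposition \ref{prop encoding}, under $\PP^f$ the increasing rearrangement of the $2n-2$ coordinates of $\omega$ still consists of uniform order statistics and is still independent of $T(\omega)$. Consider the filtration generated by $T(\omega)$ and the order statistics that lie in $(0,t]$. It contains $(\cZ_t)$, because the tree determines which ranks are cut points. In this filtration, if $j$ coordinates exceed $t$, then the next one arrives at rate $j/(1-t)$. Every coordinate exceeding $t$ belongs to a future point, so $j\le2m_t$. Hence the intensity of $N$ in the larger filtration is at most $2m_{t-}/(1-t)$. This bound is $(\cZ_t)$-predictable, so it also holds for the $(\cZ_t)$-intensity. We conclude that
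$$
\frac{F_t}{\bar F_t}\le\frac{2m_t}{1-t}\cdot\frac{1-t^2}{2t\,m_t}=\frac{1+t}t\le\frac2t .\qedhere
$$
\end{proof}

\begin{prop}\label{prop cut}
We have $\Ent\E[f(\omega)\mid\cZ]\le1922\,\cD(f)$.
\end{prop}

\begin{proof}
Propositions \ref{prop triangle} and \ref{prop hazard} give
$$
\Phi(F_t,\bar F_t)\le2\,\Phi(F_t,G_t)+\frac{16}t\,H(G_t,\bar F_t).
$$
We insert this into \eqref{eq martingale} and use the joint convexity of $\Phi$ and $H$, recalling that $\omega=\eta_t+\xi_t$. This shows that $\Ent\E[f(\omega)\mid\cZ]\le2I_1+16I_2$, where
\begin{align*}
I_1&=\E\int_0^1\lambda_t\,\Phi\big(f(\eta_t+\zeta_t),a(\eta_t,t)\big)\,dt,\\
I_2&=\E\int_0^1\frac{\lambda_t}t\,H\big(a(\eta_t,t),f(\eta_t+\xi_t)\big)\,dt .
\end{align*}

Let $\eta$ and $\xi=(u,y)$ be as in Proposition \ref{prop costs}, and let $\zeta=(t,x)$ be another independent uniform point of $\Delta$. For any nonnegative measurable $\Psi$, averaging over the choices of $\xi_t$ and $\zeta_t$ yields
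\begin{align*}
\E\int_0^1\lambda_t\,\Psi(\eta_t,\xi_t,\zeta_t)\,dt
&=\E\sum_{r=1}^{n-1}\int_0^{t_r}\!\!\int_0^t\frac2{1-t^2}\,\Psi\big(\omega\setminus\{(t_r,x_r)\},(t_r,x_r),(t,x)\big)\,dx\,dt\\
&=(n-1)\,\E\Big[\frac{\one(u>t)}{1-t^2}\,\Psi(\eta,\xi,\zeta)\Big].
\end{align*}
Since $\PP(u>t\mid t)=1-t^2$, this identity and Proposition \ref{prop costs}(iii) give $I_1\le\cD(f)$. The identity also gives
$$
I_2=(n-1)\,\E\Big[W\,H\big(a(\eta,t),f(\eta+\xi)\big)\Big],\qquad W=\frac{\one(u>t)}{t(1-t^2)} .
$$

We join the two arguments of $H$ by the sequence
$$
a(\eta,t),\quad f(U(\eta,t)),\quad b(\eta),\quad f(U(\eta,u)),\quad a(\eta,u),\quad f(\eta+\xi).
$$
The Cauchy--Schwarz inequality and $H\le\Phi$ show that
$$
H\big(a(\eta,t),f(\eta+\xi)\big)\le5\Big[\Theta(\eta,t)+\Theta(\eta,u)+\Phi\big(f(\eta+\xi),a(\eta,u)\big)\Big].
$$
The first term on the right does not involve $\xi$, and the other two do not involve $\zeta$. The variables $t$ and $u$ have densities $2t$ and $2u$, so
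$$
\E[W\mid\eta,\zeta]=\frac1t\qquad\text{and}\qquad\E[W\mid\eta,\xi]=\int_0^u\frac{2\,dt}{1-t^2}\le L(u).
$$
Consequently,
$$
I_2\le5(n-1)\,\E\bigg[2\int_0^1\Theta(\eta,s)\,ds+2\int_0^1L(s)\Theta(\eta,s)\,ds+L(u)\,\Phi\big(f(\eta+\xi),a(\eta,u)\big)\bigg].
$$
By Proposition \ref{prop costs}, this is at most $5(4+16+4)\cD(f)=120\,\cD(f)$. Hence $2I_1+16I_2\le1922\,\cD(f)$.
\end{proof}

\section{The Entropy of the Labels}\label{sec labels}

In this section, $f\colon\TT_n\to(0,\infty)$ is arbitrary, and $\bar f(T)$ denotes the average of $f(\sigma T)$ over the permutations $\sigma$ of $[n]$. We show that moving single leaves is enough to control the entropy carried by the labels.

Let $T$ have distribution $\pi$. Independently, color each leaf in $[n]$ red or blue with equal probability, and give each edge an exponential length of mean one. Call a leaf \emph{free} if it is red and its sibling clade contains a blue leaf. Let $A$ be the set of free leaves, and let $\tilde f(T,A)$ be the average of $f(\rho T)$ over the permutations $\rho$ that fix every point outside $A$.

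\begin{prop}\label{prop free}
We have $\E\,\Phi\big(f(T),\tilde f(T,A)\big)\le\cD(f)$.
\end{prop}

\begin{proof}
Delete the free leaves and their edges, and suppress the vertices of degree two, adding the lengths of the edges that merge. Let $\mathcal G$ be generated by the resulting metric tree, the set $A$, and the colors. Call the subtree spanned by the root and the blue leaves the \emph{blue skeleton}.

A red leaf is free exactly when its neighbor lies on the blue skeleton, and attaching or deleting red leaves does not change that skeleton. The metric trees compatible with $\mathcal G$ are therefore those obtained by attaching the leaves in $A$ at arbitrary distinct interior points of the edges of the blue skeleton. The joint density of $T$ and its edge lengths depends only on the total length, which is not affected by the choice of these points. It follows that, given $\mathcal G$, the attachment points of the free leaves are independent and uniform on the blue skeleton. Since $f_{\{i\}}(T)$ does not depend on the attachment point of $i$, the inequality \eqref{eq tensor} gives
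$$
\E\,\Phi\big(f(T),\E[f(T)\mid\mathcal G]\big)\le\E\sum_{i\in A}\Phi\big(f(T),f_{\{i\}}(T)\big)\le\cD(f).
$$

Finally, $\tilde f(T,A)$ is the conditional expectation of $f(T)$ given the $\sigma$-field of events that are invariant under permuting the labels of the free leaves. That $\sigma$-field contains $\mathcal G$, so the claim follows from the inequality in \eqref{eq chain}.
\end{proof}

\begin{prop}\label{prop labels}
We have $\Ent f\le\Ent\bar f+16\,\cD(f)$.
\end{prop}

\begin{proof}
Fix $T$ and set $g(\sigma)=f(\sigma T)$. For $B\subset[n]$, define
$$
\theta_B=\PP(A=B\mid T)+\one(B\text{ is a cherry of }T).
$$
If $\{i,j\}\subset[n]$ is not a cherry, then the sibling clades of $i$ and $j$ each contain a leaf other than $i$ and $j$. Prescribing at most four colors then makes both $i$ and $j$ free. Therefore $\sum_{B\ni i,j}\theta_B\ge1/16$ for all $i\ne j$.

If $B$ is a cherry, then $E_Bg=g$. For every $B$, we have $E_Bg(\sigma)=\tilde f(\sigma T,\sigma B)$. Applying Proposition \ref{prop shearer} and averaging over $T$, we obtain
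$$
\E\,\Phi\big(f(\sigma T),\bar f(\sigma T)\big)\le16\,\E\,\Phi\big(f(\sigma T),\tilde f(\sigma T,\sigma A)\big),
$$
where $\sigma$ is uniform and independent of $(T,A)$. The pair $(\sigma T,\sigma A)$ has the same distribution as $(T,A)$. Hence the left side equals $\Ent f-\Ent\bar f$ by \eqref{eq chain}, and the right side is at most $16\,\cD(f)$ by Proposition \ref{prop free}.
\end{proof}

\section{The Persistence of Cherries}\label{sec cherries}

Throughout this section, $P$ is a kernel satisfying the hypotheses of Theorem \ref{thm lower}. For a pair of leaves $p$, let $A_p$ be the set of cladograms in which $p$ is a cherry, and let
$$
k_p(T)=\one(T\in A_p)\,P(T,\TT_n\setminus A_p).
$$
By removing one of the leaves of $p$, and by the hypothesis on $P$, we see that
\begin{equation}\label{eq cherries}
\pi(A_p)=\frac1{2n-3}\qquad\text{and}\qquad\sum_pk_p\le3 .
\end{equation}

\begin{prop}\label{prop persistence}
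Let $(X_s)_{s\ge0}$ be the stationary chain that takes steps according to $P$ at rate one, and let $t=10^{-5}n\log n$. For all $n$ larger than an absolute constant, $X_0$ and $X_t$ have at least $n^{7/8}/32$ cherries in common with probability at least $0.3$.
\end{prop}

\begin{proof}
Let $\tau_p=\inf\{s\ge0:X_s\notin A_p\}$ and $\Lambda_p(s)=\int_0^{s\wedge\tau_p}k_p(X_v)\,dv$. Let $\sigma_p$ be the time at which $\Lambda_p$ reaches $h=\frac18\log n$. Then
$$
M_p(s)=\one(\tau_p>s\wedge\sigma_p)\exp\big(\Lambda_p(s\wedge\sigma_p)\big)
$$
is a martingale with values in $[0,n^{1/8}]$. We make three observations about $M=\sum_pM_p$.

First, $M(0)$ is the number of cherries of $X_0$. It is at most $(n+1)/2$, and its mean is at least $(n+1)/4$ by \eqref{eq cherries}. Hence $\PP(M(0)\ge n/8)\ge1/3$.

Second, $M$ has finite variation, it jumps at rate at most one, and its jumps have size at most $3n^{1/8}$. Therefore $\E(M(t)-M(0))^2\le9n^{1/4}t$, and $\PP(|M(t)-M(0)|\ge n/32)$ tends to zero uniformly in $P$.

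Third, using $M_p$ as a density turns $X$, up to time $\sigma_p$, into the chain on $A_p$ in which the steps leaving $A_p$ are suppressed. By reversibility, $\pi(\,\cdot\mid A_p)$ is stationary for that chain. Markov's inequality under the new measure gives
$$
\E\big[M_p(t)\one(\sigma_p\le t)\big]\le\frac{t\,\pi(k_p)}h .
$$
By \eqref{eq cherries}, the sum $\sum_pM_p(t)\one(\sigma_p\le t)$ has mean at most $3t/h=24\cdot10^{-5}n$. It therefore exceeds $n/16$ with probability at most $0.004$.

Combining these observations, for large $n$ we have $\sum_pM_p(t)\one(\sigma_p>t)\ge n/32$ with probability at least $0.3$. Each nonzero term of this sum is at most $n^{1/8}$ and corresponds to a common cherry of $X_0$ and $X_t$.
\end{proof}

\section{Proofs of Main Results}\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{thm factorization}]
By continuity and homogeneity, we may assume that $f>0$ and $\pi(f)=1$. The functional $\cD$ is convex and invariant under relabeling, so $\cD(\bar f)\le\cD(f)$. Applying Propositions \ref{prop attach} and \ref{prop cut} to the symmetric function $\bar f$ gives $\Ent\bar f\le1923\,\cD(f)$. Proposition \ref{prop labels} then yields $\Ent f\le1939\,\cD(f)$.
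\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lower}]
The indicator of $A_p$ has Dirichlet form $\pi(k_p)$. By \eqref{eq cherries}, these Dirichlet forms sum to at most $3$, while the variances sum to
$$
\binom{n+1}2\frac{2n-4}{(2n-3)^2}\ge\frac n4 .
$$
Hence the spectral gap is at most $12/n$.

Again by \eqref{eq cherries}, the expected number of cherries shared by two independent uniform cladograms is at most one. With $t$ as in Proposition \ref{prop persistence}, the law of $(X_0,X_t)$ is therefore at total variation distance at least $0.3-o(1)$ from $\pi\otimes\pi$. On the other hand, $X$ takes at least $t/2$ steps by time $t$ with probability $1-o(1)$. If $\tmix\le t/2$, this distance would be at most $1/4+o(1)$. It follows that $\tmix>t/2$ for all $n$ larger than an absolute constant. Since $\tmix\ge1$, decreasing $c$ covers the remaining $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
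Each of the three SPR chains has a transition operator of the form
$$
Pf(T)=\sum_{S\in\cS(T)}w(S)f_S(T),
$$
where, with $k=n+1-|S|$, the weight $w(S)$ is respectively
$$
\frac{\one(0\notin S)}{2n-2},\qquad\frac1{3n-3},\qquad\frac{2k-3}{(n-1)(4n-5)} .
$$
These weights depend only on the set $S$, and they sum to one over $\cS(T)$. On each set $[T]_S$, the functions $f\log f-f_S\log f_S$ and $\Phi(f,f_S)$ have the same sum. The convexity of $x\log x$ therefore gives
\begin{equation}\label{eq dissipation}
\Ent f-\Ent(Pf)\ge\sum_T\pi(T)\sum_{S\in\cS(T)}w(S)\,\Phi\big(f(T),f_S(T)\big).
\end{equation}

Let $K=2000$. For the rooted and unrooted SPR chains, Theorem \ref{thm factorization} shows that the right side of \eqref{eq dissipation} is at least $\Ent f/(3Kn)$.

For the SPR walk, we apply Theorem \ref{thm factorization} with each of the $n+1$ leaves in the role of the root, and average. This gives
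$$
\Ent f\le K\sum_T\pi(T)\sum_{S\in\cS(T)}\frac k{n+1}\,\Phi\big(f(T),f_S(T)\big).
$$
Since $k\ge2$, we have $w(S)\ge k/(8n^2)$. The right side of \eqref{eq dissipation} is thus at least $\Ent f/(8Kn)$.

For the TBR chain, the analogue of \eqref{eq dissipation} holds with a sum over edges, each of weight $1/(2n-1)$, and with $f_S$ replaced by the average of $f$ over all reconnections. If the deleted edge is the stem of $S\in\cS_0(T)$, then the set of reconnections is a union of sets $[T']_S$. By the inequality in \eqref{eq chain}, averaging over this larger set can only increase the corresponding sum. Hence $\Ent f-\Ent(Pf)\ge\cD(f)/(2n-1)\ge\Ent f/(2Kn)$.

In all four cases, we have shown that
\begin{equation}\label{eq contraction}
\Ent(Pf)\le\Big(1-\frac1{8Kn}\Big)\Ent f .
\end{equation}
Take $f=1+\varepsilon g$, where $g$ is a mean zero eigenfunction with eigenvalue $\lambda$, and let $\varepsilon\to0$. We obtain $\lambda^2\le1-1/(8Kn)$, so $\trel\le16Kn$. Next, the density of a point mass has entropy $\log(2n-3)!!\le n\log(2n)$, and by reversibility densities evolve according to $P$. By \eqref{eq contraction} and Pinsker's inequality, the total variation distance to $\pi$ after $s$ steps is at most
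$$
\sqrt{n\log(2n)}\;e^{-s/(16Kn)} .
$$
This proves that $\tmix\le Cn\log n$.

For the lower bounds, note that every SPR move is a TBR move. Such a move can destroy a cherry only by deleting or subdividing an edge on the path between its two leaves. These paths are disjoint for different cherries, and the move deletes one edge and subdivides at most two. Thus Theorem \ref{thm lower} applies.
\end{proof}

Because the constant in Theorem \ref{thm factorization} does not depend on $n$, the upper bounds persist when some clades are known in advance. Let $\mathcal F$ be a family of nonempty proper subsets of $[n]$, any two of which are nested or disjoint, and let $\TT_n^{\mathcal F}=\{T\in\TT_n:\mathcal F\subset\cS_0(T)\}$.

\begin{corollary}\label{cor constrained}
Consider the chain on $\TT_n^{\mathcal F}$ that picks a uniform $S\in\cS_0(T)$ and moves to a uniform element of $[T]_S\cap\TT_n^{\mathcal F}$. It satisfies $\trel\le Cn$ and $\tmix\le Cn\log n$ with respect to the uniform distribution on $\TT_n^{\mathcal F}$, where $C$ does not depend on $n$ or $\mathcal F$.
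\end{corollary}

\begin{proof}
Add $[n]$ and the singletons to $\mathcal F$. For each $F\in\mathcal F$ with $|F|\ge2$, let $d(F)\ge2$ be the number of maximal elements of $\mathcal F$ strictly contained in $F$. A tree in $\TT_n^{\mathcal F}$ is specified by choosing, for each such $F$, a rooted cladogram on these $d(F)$ sets. This identifies $\TT_n^{\mathcal F}$ with $\prod_F\TT_{d(F)}$. Each $S\in\cS_0(T)$ corresponds to a clade in the factor indexed by the smallest $F$ strictly containing $S$, and the admissible regraftings of $S$ are exactly its regraftings within that factor. By the tensorization of entropy, Theorem \ref{thm factorization} holds on $\TT_n^{\mathcal F}$ with the same constant. The argument given above for the rooted SPR chain now applies without change.
\end{proof}

\end{document}
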